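\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title{Arithmetic rigidity of projective homogeneous varieties}
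\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup scheme of a simple group $G$ in characteristic $p>0$. For every $p$, we determine when $G/P$ lifts modulo $p^2$ and when it lifts over some ring in which $p\neq0$. Outside a short explicit list, these varieties are arithmetically rigid. This extends theorems of Zdanowicz and Sotto, and proves a corrected form of a conjecture of Sotto. The two lifting problems have different answers: for every odd $p$ there are homogeneous fourfolds which lift to characteristic zero but not modulo $p^2$.
\end{abstract}

\maketitle

\section{Introduction}

Flag varieties are defined over the integers. Over an algebraically closed field $k$ of characteristic $p>0$ there are many more projective homogeneous varieties, because a parabolic subgroup scheme need not be reduced. They are a standard source of counterexamples to Kodaira vanishing \cite{HL,LR,Tot}. By \cite{DI}, such a counterexample does not lift mod $p^2$ if its dimension is less than $p$. This raises the question of which homogeneous varieties can be lifted at all.

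A variety is \emph{arithmetically rigid} if it lifts over no Noetherian local ring with residue field $k$ in which $p\ne0$. Zdanowicz \cite{Zd} proved this for $\PP(F^*\cS)$, where $\cS$ is the tautological bundle on $\Gr(d,N)$ and $2\le d\le N-2$; see also \cite{Bha,DFL}. The strongest result known to us is due to Sotto \cite{Sot}. Let $G$ be simple and simply connected, and let $P$ be \emph{normalized}, that is, contain the kernel of no non-trivial isogeny without central factor. Every $G/P$ has such a presentation. Assume that $p\ge5$ and that $P$ is non-reduced. Sotto proves that $G/P$ does not lift mod $p^2$, unless the smallest reduced parabolic containing $P$ is the maximal one attached to an end node of the Dynkin diagram. He conjectures that the conclusion also holds in these \emph{special} cases.

We give a complete answer, for all $p$ and all rings. To state it, call $G/P'\to G/P^\alpha$ a \emph{flag bundle} if $P^\alpha$ is a maximal reduced parabolic and $P'\subsetneq P^\alpha$ is a reduced parabolic. Let $Q^{2n-1}$ be the quadric $x_0^2=\sum_{i=1}^nx_iy_i$. For $p=2$ its Frobenius morphism factors as
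\[
Q^{2n-1}\xrightarrow{\ \rho\ }\PP^{2n-1}\xrightarrow{\ \xi\ }Q^{2n-1},\qquad
\rho=(x_i:y_i),\quad \xi=\Big(\sum x_iy_i:x_i^2:y_i^2\Big).
\]
For $n=3$ it also factors as $Q^5\to\Sigma\xrightarrow{\sigma}Q^5$, where $\Sigma$ is Maccan's exotic $G_2$-variety (see \S\ref{ss:par}). Consider the following $G$-varieties, where $m\geq1$.

\begin{itemize}
\item[(L0)] The varieties $G/P$ with $P$ reduced, and those of Picard rank one.
\item[(L1)] Pullbacks of flag bundles over $\PP^r$, for $\mathrm{SL}_{r+1}$ or $\Sp_{r+1}$, along $F^m$. If $p=2$ and the group is symplectic, also their pullbacks along $F^{m-1}\rho$.
\item[(L2)] For $p=2$, the pullback along $F^m$ of the flag bundle over the adjoint variety $G_2/P^{\alpha_2}$.
\item[(R1)] For $p$ odd and $n\geq2$, the pullback $X_{n,m}$ along $F^m$ of
\[\cF_n=\Spin_{2n+1}/(P^{\alpha_1}\cap P^{\alpha_n})\longrightarrow Q^{2n-1}.\]
\item[(R2)] For $p=2$ and $n\ge3$, pullbacks of flag bundles over $Q^{2n-1}$, for $\Spin_{2n+1}$ or (if $n=3$) for $G_2$, along $F^{m+1}$ or $\xi F^m$. For $G_2$, also the pullback along $F^{m+1}\sigma$.
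\end{itemize}

\begin{thm}\label{thm:main}
Let $G$ be simple and simply connected, let $P$ be a normalized parabolic subgroup scheme, and let $X=G/P$.
\begin{enumerate}
\item If $X$ is of type {\rm(L0)}, {\rm(L1)} or {\rm(L2)}, it lifts mod $p^2$. In the first two cases it lifts over $W(k)$.
\item If $X$ is of type {\rm(R1)} or {\rm(R2)}, it does not lift mod $p^2$, but it lifts over an Artinian ring in which $p\ne0$.
\item In all other cases $X$ is arithmetically rigid.
\end{enumerate}
\end{thm}

\subsection{Applications -- ramified liftings}

Sotto's conjecture fails for the family (L1), which contains the hypersurfaces $\sum x_i^py_i=0$ in $\PP^r\times\PP^r$. Theorem~\ref{thm:main} shows that there are no other counterexamples. Moreover, for odd $p$, a variety $G/P$ lifts mod $p^2$ if and only if it lifts over $W(k)$.

The family (R1) shows that an obstruction mod $p^2$ can disappear after ramification. Its first member is a hyperplane section of the arithmetically rigid variety $\PP(F^*\cS)$ over $\Gr(2,4)$.

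\begin{thm}[Propositions \ref{prop:W2} and \ref{prop:gauss}]
Let $p$ be odd, $m\geq1$, and let $\cS$ be the spinor bundle on $Q^3$. The homogeneous fourfold $X_{2,m}=\PP(F^{m*}\cS)$ lifts over $W(k)[\sqrt p\,]$, but not mod $p^2$.
\end{thm}

For odd $p$, this decides liftability to characteristic zero for every $G/P$ except $X_{n,m}$ with $n\ge3$. We have not been able to settle that case. By Lemma~\ref{lem:map}, it is a question about morphisms $Q^{2n-1}\to Q^{2n}$. For $p=2$, we do not address liftability to characteristic zero for (R2), or for (L2) with $m\geq2$.

\subsection{The method}

As in \cite{Zd,Sot}, we show that a lifting of $X$ would lift an inseparable object which exists only where $p=0$. Those papers use a homomorphism or a subgroup scheme, and therefore need to lift the group action. We use the morphism $G/P_\red\to G/P$ and its higher derivatives. Differentiating a lifting of Frobenius is a classical idea \cite{DI,BTLM}, and the derivatives we use are analogues of Porteous's intrinsic derivatives. We also rely on the classification of parabolic subgroup schemes by Wenzel, Haboush--Lauritzen and Maccan, and on the elementary part of Andersen's study of $H^1$ of line bundles \cite{And}.

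\subsection{Structure of the paper}

After the preliminaries in \S\ref{s:prelim}, we prove in \S\ref{s:insep} a rigidity criterion for inseparable maps. It already treats all non-special $P$, and all groups of type $D$, $E$ and $F$. Pullbacks of flag bundles are studied in \S\ref{s:twists}, and the liftings are constructed in \S\ref{s:lifts}. In \S\ref{s:proof} we reduce the general case to pullbacks of flag bundles and prove Theorem~\ref{thm:main}.

\subsection{Notation}

We write $W=W(k)$ and $W_2=W/p^2$. The letter $A$ denotes an Artinian local $W$-algebra with residue field $k$ and maximal ideal $\fm$, such that $p\fm=0$. A Noetherian local ring with residue field $k$ in which $p\neq0$ has a quotient of this kind in which $p\ne0$. So it suffices to study liftings over such $A$.

Simple roots are numbered as in Bourbaki, $T$ is a maximal torus, and $B\supset T$ is the Borel subgroup of the negative roots. For a simple root $\alpha$, the groups $P_\alpha$ and $P^\alpha$ are the minimal and the maximal reduced parabolic attached to $\alpha$, and $\omega_\alpha$ is the fundamental weight. We write $F$ for the $k$-linear Frobenius, $G_{(m)}$ for the kernel of $F^m$, and $V^{(m)}$ for the Frobenius twist of a module.

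\section{Preliminaries}\label{s:prelim}

\subsection{Parabolic subgroup schemes}\label{ss:par}

Let $P\supset B$. The following facts are proved in \cite{Wen,HL,Mac1,Mac2} and summarized in \cite[\S2]{Mac3}.

\begin{itemize}
\item[(P1)] For a positive root $\gamma$, let $\varphi(\gamma)\le\infty$ be the height of $P\cap U_\gamma$. Multiplication gives an isomorphism of schemes $\prod_{\varphi(\gamma)<\infty}(P\cap U_\gamma)\times P_\red\simeq P$. Thus $\varphi$ determines $P$, and the tangent space of $G/P$ at the base point has the weights $p^{\varphi(\gamma)}\gamma$ with $\varphi(\gamma)<\infty$.
\item[(P2)] If the Dynkin diagram has an edge of multiplicity $p$, there is a \emph{special isogeny} $G\to\bar G$ onto the group with the dual diagram. It is Frobenius on short root groups and an isomorphism on long ones. Let $N_{(m)}$ be the kernel of its composite with $F^m$. The kernels of isogenies without central factor form a chain
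\[1\subset N_{(0)}\subset G_{(1)}\subset N_{(1)}\subset G_{(2)}\subset\cdots,\]
where the $N_{(m)}$ are omitted if there is no special isogeny. If $(G,p)\ne(G_2,2)$, then $P=\bigcap_{\alpha\in J}K_\alpha P^\alpha$ for a set $J$ of simple roots and members $K_\alpha$ of this chain.
\item[(P3)] If $(G,p)=(G_2,2)$, the same holds, except that $K_{\alpha_1}P^{\alpha_1}$ may be replaced by the preimage under some $F^m$, $m\geq0$, of one of two subgroups $R_1,R_2$ lying between $P^{\alpha_1}$ and $G_{(1)}P^{\alpha_1}$. On the roots involving $\alpha_1$, the function $\varphi$ of $R_1$ is $1$ at $2\alpha_1+\alpha_2$, that of $R_2$ is $1$ at $\alpha_1$ and $\alpha_1+\alpha_2$, and both are $0$ elsewhere. The map $G/P^{\alpha_1}\to G/R_1$ is $\rho\colon Q^5\to\PP^5$. The variety $\Sigma=G/R_2$ is a smooth hyperplane section of the Lagrangian Grassmannian $\mathrm{LG}(3,6)$.
\end{itemize}

Let $P$ be normalized and $(G,p)\neq(G_2,2)$. Then $J_0=\{\alpha\in J:K_\alpha=1\}$ is non-empty. We call
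\[X=G/P\longrightarrow Y=G\big/\textstyle\bigcap_{\alpha\in J_0}P^\alpha\]
the \emph{canonical fibration}. It is smooth, and its fibre is $X_0=M/(P\cap M)$, where $M$ is the derived group of the Levi subgroup. By induction on the rank, $H^i(X,\cO_X)=0$ for $i>0$.

\subsection{Cohomology of equivariant sheaves}

For a $B$-module $V$, let $H^i(V)$ be the cohomology of the associated bundle on $G/B$, and $h^i(V)$ its dimension. If $V$ is a module for a reduced parabolic $P$, this is also the cohomology on $G/P$. We use the following standard facts \cite[II.2--II.5]{Jan}.

\begin{itemize}
\item[(C1)] If $V$ has no dominant weight other than $0$, then $H^0(V)=V^B$. If $V$ is a simple module for a reduced parabolic and its highest weight is not dominant, then $H^0(V)=0$. In a non-zero dominant weight, every simple root has a positive coefficient.
\item[(C2)] Let $\alpha$ be simple and $\langle\lambda,\alpha^\vee\rangle=-d<0$. Then $H^1(\lambda)=H^0(D_\alpha(\lambda))$, where the $P_\alpha$-module $D_\alpha(\lambda)=H^1(P_\alpha/B,\lambda)$ has the weights $\lambda+j\alpha$, $0<j<d$, each once. If $d=p^e$, its composition factors have highest weights $\lambda+(p^e-p^i)\alpha$, $0\le i<e$.
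\end{itemize}

For a simple root $\beta$, let $V_\beta$ be the two-dimensional simple $P_\beta$-module of highest weight $\omega_\beta$.

\begin{lemma}\label{lem:h0}
Let $(G,p)\ne(G_2,2)$. Then $h^0(V_\beta^{(m)})\le h^0(\omega_\beta)$, except when $m\geq1$, $\beta$ is short and $G$ has a special isogeny. In that case the bound holds with $h^0(\omega_\beta)$ computed for the corresponding node of $\bar G$.
\end{lemma}

\begin{proof}
A section is a $P_\beta$-equivariant function $G\to V_\beta^{(m)}$. It is determined by its highest coordinate $f\in H^0(p^m\omega_\beta)$. Under right translation, $f$ is semi-invariant for $P^\beta$ and invariant for the $m$-th Frobenius kernel of $U_\beta$. By (P2), the subgroup generated by these two contains $KP^\beta$, where $K=G_{(m)}$, or $K=N_{(m-1)}$ in the exceptional case. So $f$ is a section of the ample generator on the flag variety $G/KP^\beta$.
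\end{proof}

\subsection{Basics of deformation theory}

We use three known results.

\begin{itemize}
\item[(D1)] If $f\colon X\to Z$ satisfies $f_*\cO_X=\cO_Z$ and $R^1f_*\cO_X=0$, then every lifting $X_A$ induces a lifting $X_A\to Z_A$ of $f$ \cite[Proposition~2.2]{LS}. It is smooth if $f$ is. This applies to canonical fibrations.
\item[(D2)] Let $\Phi=G/P$ with $P$ reduced. By \cite{Dem}, $H^i(\Phi,\cT_\Phi)=0$ for $i>0$, and $H=\Aut^0(\Phi)$ is the adjoint group of $G$, unless $P=P^\alpha$ and $(G,\alpha)$ is $(C_n,\alpha_1)$, $(B_n,\alpha_n)$ or $(G_2,\alpha_1)$. In these cases $H$ is adjoint of type $A_{2n-1}$, $D_{n+1}$ or $B_3$. Hence $\Phi$ has a unique lifting, and lifting a $\Phi$-bundle amounts to lifting the base together with the corresponding $H$-torsor.
\item[(D3)] Flag varieties are Frobenius split \cite{MR}. So if $\psi\colon Y\to\Phi$ is finite and a power of the Frobenius of $\Phi$ factors through $\psi$, then $\psi^*$ is injective on the cohomology of vector bundles.
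\end{itemize}

\begin{lemma}\label{lem:hull}
Let $D$ be a deformation functor with a hull. Suppose that $D$ is unobstructed on $k$-algebras and that $D(W_2)=\emptyset$. Then $D(A)=\emptyset$ whenever $p\neq0$ in $A$.
\end{lemma}

\begin{proof}
The hull is $W[[x_1,\dots,x_h]]/I$ with $I\subset(p)$. If $p\notin I$, then $I\subset p\cdot(p,x_1,\dots,x_h)$, and $x_i\mapsto0$ is a $W_2$-point.
\end{proof}

The first hypothesis holds if some functor which is unobstructed on $k$-algebras maps to $D$, surjectively on tangent spaces.

\section{Deformations of inseparable maps}\label{s:insep}

\subsection{A rigidity criterion}

Let $P_1\subsetneq P_2$ be parabolic subgroups with the same reduced part and with height functions $\varphi_1,\varphi_2$. Consider $\psi\colon X_1=G/P_1\to X_2=G/P_2$. The kernel $\cK$ and the cokernel $\cC$ of $d\psi$ are homogeneous bundles. Their weights are $p^{\varphi_1(\gamma)}\gamma$ and $p^{\varphi_2(\gamma)}\gamma$ respectively, for the roots $\gamma$ with $\varphi_1(\gamma)<\varphi_2(\gamma)$. Let $q$ be the minimum of $p^{\varphi_2(\gamma)-\varphi_1(\gamma)}$ over these roots.

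\begin{lemma}\label{lem:der}
Assume that $P_1$ is reduced or $q=2$, and that $H^0(X_1,S^j\cK^\vee\otimes\cC)=0$ for $0<j<q$. If $\psi$ lifts to a morphism $\psi_A$ between liftings of $X_1$ and $X_2$ over $A$, then $p=0$ in $A$.
\end{lemma}

\begin{proof}
Locally, choose \'etale coordinates $(t,t')$ on the source and $(s,s')$ on the target such that $t'=\psi_A^*s'$ and the number of the $s'$ is the rank of $d\psi$. Put $h=\psi_A^*s$, and let $\partial^{[a]}$ be the Hasse derivatives in the variables $t$. We claim that
\begin{equation}\label{eq:der}
\partial^{[a]}h=0\qquad\text{for }0<|a|<q .
\end{equation}
At a closed point, these derivatives are Taylor coefficients of the equations of the fibre of $\psi$ in a minimal embedding. The fibre is $P_2/P_1$. So \eqref{eq:der} holds modulo $\fm$: trivially if $q=2$, and by (P1) if $P_1$ is reduced.

By induction on the length of $A$, we may assume that \eqref{eq:der} holds modulo an ideal $I\simeq k$. Suppose that it holds over $A$, in all charts, for $|a|<j$, where $j<q$. By the chain rule, the derivatives of order $j$ then glue to a global section of $I\otimes S^j\cK^\vee\otimes\cC$. For $j=1$ it is the map sending $\kappa\in\cK$ to the class of $d\psi_A(\tilde\kappa)$, where $\tilde\kappa$ is a lift killed by $d\psi_A$ modulo $I$. This section vanishes by assumption, which proves \eqref{eq:der}.

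At the base points, take coordinates whose reductions are $T$-eigenfunctions. The orbits of the root groups are then the coordinate axes, and on one of them $\psi$ is $t_1\mapsto t_1^q$. Hence $\partial_1^{[q]}h_1$ is a unit there, for a suitable component $h_1$. By \eqref{eq:der},
\[\binom q{q/p}\,\partial_1^{[q]}h_1=\partial_1^{[q/p]}\partial_1^{[q-q/p]}h_1=0 .\]
The binomial coefficient is $p$ times a unit.
\end{proof}

\subsection{The general case of the theorem}

In this subsection $P$ is normalized and non-reduced, and $(G,p)\ne(G_2,2)$. Let $\pi\colon G/P_\red\to X$ be the natural map.

\begin{prop}\label{prop:pi}
If $\pi$ lifts over $A$, then $p=0$ in $A$. Consequently, $X$ is arithmetically rigid if $H^1(\pi^*\cT_{X/Y})=0$.
\end{prop}

\begin{proof}
A weight of $S^j\cK^\vee\otimes\cC$ has the form $c\gamma-\gamma_1-\dots-\gamma_j$, where $c\ge q$ and all the roots belong to $M$. Since $M$ has no factor of type $G_2$, its pairing with $\gamma^\vee$ is at least $2c-2j$. So for $j<q$ it is non-zero. It does not involve $J_0$, hence it is not dominant, and Lemma~\ref{lem:der} applies.

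A lifting $X_A$ maps smoothly to the unique lifting $Y_A$ of $Y$. The obstructions to lifting $\pi$ to a $Y_A$-morphism $(G/P_\red)_A\to X_A$ lie in $H^1(\pi^*\cT_{X/Y})$.
\end{proof}

\begin{cor}\label{cor:generic}
If $X$ is not arithmetically rigid, then $J_0=\{\alpha\}$ is an end node and $G$ has type $A$, $B$, $C$ or $G_2$.
\end{cor}

\begin{proof}
The weights of $\cT_{X/Y}$ are positive multiples $c\gamma$ of positive roots of $M$. By Proposition~\ref{prop:pi}, $H^1(c\gamma)\ne0$ for one of them. As $\gamma$ is not dominant, there is a simple root $\alpha$ with $\langle\gamma,\alpha^\vee\rangle<0$. By (C2), $c\gamma+j\alpha$ is dominant for some $j>0$, so it involves every simple root. Hence $J_0=\{\alpha\}$, and the remaining nodes form the connected support of $\gamma$.

Dominance also shows that $\gamma$ is the highest root or the highest short root of $M$, and that $\gamma$ is not orthogonal to the neighbour of $\alpha$. Inspection of the diagrams shows that this never happens in types $D_n$ ($n\ge4$), $E_n$ and $F_4$.
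\end{proof}

\section{Frobenius twists of flag bundles}\label{s:twists}

\subsection{Isotropic Grassmannians and $G_2$}

\begin{prop}\label{prop:grass}
Let $(G,\alpha)$ be $(B_n,\alpha_n)$ or $(C_n,\alpha_n)$ with $n\ge3$, or $(G_2,\alpha_2)$ with $p\ge3$, or $(G_2,\alpha_1)$ with $p=3$. For $m\geq1$, the pullback $X$ along $F^m$ of any flag bundle over $Y=G/P^\alpha$ is arithmetically rigid.
\end{prop}

\begin{proof}
Put $q=p^m$. The group $M$ has type $A$. By (D2), $X$ lifts if and only if the corresponding torsor $E$ under $H=M_{\ad}$ does. So we may assume that $X$ is the full flag bundle $E/B_H$. Then $\pi^*\cT_{X/Y}$ is given by $\Theta=(\fh/\fb)^{(m)}$, where $\fb\subset\fh$ are the Lie algebras of $B_H\subset H$.

\emph{Step 1: the map $H^1(Y,\ad E)=H^1(\fh^{(m)})\to H^1(\Theta)$ is injective.}
Let $\gamma$ be a positive root of $M$. By (C1) and (C2), $h^1(-q\gamma)$ is zero if $\gamma$ is not simple, and at most one if it is. So $h^1(\mathfrak n^{(m)})\le\dim\mathfrak t$, where $\mathfrak n\subset\fb$ is the nilradical and $\mathfrak t=\fb/\mathfrak n$. Also $H^0(\fb^{(m)})\subset H^0(\fh^{(m)})=\fh^H=0$. Thus $\mathfrak t^{(m)}\to H^1(\mathfrak n^{(m)})$ is bijective, and $H^1(\fb^{(m)})=0$.

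\emph{Step 2: bounds for $H^1(\Theta)$.}
In types $B_n$ and $C_n$, the proof of Corollary~\ref{cor:generic} shows that the only weight of $\Theta$ with non-zero $H^1$ is $q(e_1-e_n)$. So $H^1(\Theta)$ embeds in the $H^1$ of the quotient $V_{\alpha_1}^{(m)}\otimes(-qe_n)$ of $\Theta$. Since $n\ge3$, the module $V_{\alpha_1}$ extends to $P_{\alpha_n}$, and this group equals
\[H^0\big(V_{\alpha_1}^{(m)}\otimes D_{\alpha_n}(-qe_n)\big).\]
The weights of $D_{\alpha_n}(-qe_n)$ are multiples $je_n$, and $V_{\alpha_1}^{(m)}\otimes je_n$ has a dominant weight only for $j=0$. The weight $0$ occurs at most once, and not at all in type $C_n$ with $p$ odd. So $H^1(\Theta)=0$ in that case. Otherwise $h^1(\Theta)\le2n+1$ by Lemma~\ref{lem:h0}.

For $(G_2,\alpha_2)$ we have $\Theta=q\alpha_1$. The composition factors in (C2) have highest weights $q\alpha_1+(q-p^i)\alpha_2$ with $i<m$. Such a weight is dominant only if $3p^i\ge q$. So $H^1(\Theta)=0$ for $p\ge5$. For $p=3$ the only factor which contributes is $V_{\alpha_2}^{(m-1)}$. In the same way, for $(G_2,\alpha_1)$ and $p=3$ we have $\Theta=q\alpha_2$, and only the factor $V_{\alpha_1}^{(m)}$ contributes. In both cases $h^1(\Theta)\le14$ by Lemma~\ref{lem:h0}.

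When $H^1(\Theta)=0$ we are done by Proposition~\ref{prop:pi}.

\emph{Step 3: the remaining cases.}
Let $Y_0=\Spin_{2n+1}/P^{\alpha_n}$ in types $B_n$ and $C_n$, and let $Y_0=Q^5$ in type $G_2$. Let $E_0$ be the $H$-torsor of the flag bundle $G/B\to Y_0$ for $\Spin_{2n+1}$, respectively $G_2$. Then $E=\psi^*E_0$, where $\psi\colon Y\to Y_0$ is induced by an isogeny. The relative tangent sequence of this flag bundle and (D2) give $H^2(\ad E_0)=0$ and $h^1(\ad E_0)=2n+1$, respectively $7$. We claim:
\begin{itemize}
\item[(i)] $\psi^*\colon H^1(\ad E_0)\to H^1(\ad E)$ is surjective;
\item[(ii)] the cokernel of $H^1(\ad E)\to H^1(\Theta)$ has no non-zero $G$-fixed vector.
\end{itemize}
In types $B_n$ and $C_n$, both maps are bijective by (D3) and Steps 1 and 2.

In type $G_2$ we have $p=3$ and $\psi=\nu^i$ with $i\geq1$, where $\nu$ is the special isogeny. First let $i=1$, so that $Y$ is the adjoint variety and $\nu^*\cO(1)=\cO(1)$. The bundle $\nu_*\cO_Y$ on $Q^5$ has no intermediate cohomology. By \cite{Kn}, it is a sum of line bundles and twisted spinor bundles. Written over $(1-s)^6$, the Hilbert series of $Y$, of $Q^5$ and of the spinor module have numerators $1+8s+8s^2+s^3$, $1+s$ and $8$. This forces
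\[\nu_*\cO_Y=\cO\oplus\cO(-1)^7\oplus\cO(-2).\]
Now $H^1(\ad E_0(-t))=H^1(\alpha_2-t\omega_{\alpha_1})$ vanishes for $t=1,2$. Indeed, for $t=1$ the module $D_{\alpha_1}$ is simple with non-dominant highest weight, and for $t=2$ it has no dominant weight. This proves (i). Further, $H^1(\Theta)=H^0(V_{\alpha_2})=H^0(\omega_{\alpha_2})$ has two composition factors, both of dimension $7$. This proves (ii).

For $i>1$, pullback along $\nu^{i-1}$ is bijective on $H^1(\Theta)$, by (D3) and Step 2. It is injective on the $H^2$ of the twists of $\fb$. By Step 1, $H^1(\ad E)$ is the kernel of $H^1(\Theta)\to H^2(\fb^{(m)})$. So (i) and (ii) follow from the case $i=1$.

\emph{Step 4: conclusion.}
By (i), the deformations of $E$ over $k$-algebras are unobstructed. By Lemma~\ref{lem:hull}, it remains to show that $E$ does not lift over $W_2$. Suppose that it does.

The map $\pi$ defines a $B_H$-torsor on $G/B$. Its obstruction class $o\in H^2(\fb^{(m)})$ to lifting over $W_2$ is fixed by $G(k)$, because elements of $G(k)$ lift. The image of $o$ in $H^2(\fh^{(m)})$ vanishes, so $o=0$ by (ii). Thus the $B_H$-torsor lifts. The induced $H$-torsor descends to a lifting $E'$ of $E$, since $H^1(\ad E)=H^1(\fh^{(m)})$. We obtain a lifting $(G/B)_{W_2}\to E'/B_H$ of $\pi$, contrary to Proposition~\ref{prop:pi}.
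\end{proof}

\subsection{Odd quadrics}

Let $Q=Q^{2n-1}$. We view it as the hyperplane section $u=v$ of the quadric $Q^{2n}\colon uv=\sum_{i=1}^n f_ig_i$. Let $\cF$ be a flag bundle over $Q$, for $\Spin_{2n+1}$, or for $G_2$ with $p\neq3$. Put $Q'=Q^{2n}$ if $\cF=\cF_n$, and $Q'=Q$ otherwise. The bundle $\cF_n$ is the restriction of a flag bundle of type $D_{n+1}$ on $Q^{2n}$. So in every case $\cF$ comes from a flag bundle on $Q'=G'/P'$, with $G'$ adjoint. By (D2), the group $H=\Aut^0$ of its fibre is the quotient of $P'$ by its radical.

Let $\psi\colon Y\to Q$ be $F^m$ with $m\geq1$. For $p=2$ we also allow $\xi F^{m-1}$ and $F^{m-1}\sigma$.

\begin{lemma}\label{lem:map}
Let $n\ge3$. Then $\psi^*\cF$ lifts over $A$ if and only if $\psi\colon Y\to Q'$ lifts to a morphism $Y_A\to Q'_A$, for some lifting $Y_A$ of $Y$.
\end{lemma}

\begin{proof}
One implication is clear. Conversely, a lifting of $\psi^*\cF$ gives $Y_A$ and an $H$-torsor on it. We first lift this torsor to a deformation of the $P'$-torsor $\psi^*G'$. Since $H^2(\cO_Y)=0$, it suffices to show that $H^2(\psi^*\mathfrak u)=0$, where $\mathfrak u$ is the bundle of nilradicals on $Q'$.

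This bundle is the cohomology of a monad $\cO(-2)\to\cO(-1)^N\to\cO$. For orthogonal groups, $\mathfrak u=(L^\perp/L)\otimes L$ with $L=\cO(-1)$. For $G_2$ and $p\ne3$, the invariant form on $\fg$ is non-degenerate, so $\mathfrak u=\Omega_Q$. The vanishing follows, because line bundles on $Y$ have no cohomology in degrees $1,2,3$.

The induced $G'$-torsor on $Y_A$ is trivial, since $H^1(\cO_Y)=0$. Its reduction to $P'$ is the required morphism.
\end{proof}

\begin{prop}\label{prop:quad}
Let $n\ge3$. The following morphisms lift over no $A$ in which $p\ne0$:
\begin{enumerate}
\item for $p$ odd, $F^m\colon Q\to Q$;
\item for $p=2$, the maps $F$ and $\xi$, composed with $Q\subset Q^{2n}$;
\item for $p=2$, the maps $\sigma$ and $F\sigma\colon\Sigma\to Q^5$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We apply Lemma~\ref{lem:der} to $\Spin_{2n+1}$, with $q=p^m$, $\cK=\cT_Q$ and $\cC=F^{m*}\cT_Q$. The module defining $\cT_Q$ is simple of highest weight $e_1+e_2$. A composition factor of $S^j\Omega_Q$ has highest weight
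\[\mu=-je_1+\textstyle\sum_{i\geq2}\mu_ie_i,\qquad \mu_2\ge\dots\ge\mu_n\ge0,\quad\sum\mu_i\le j .\]
For $j<q$ this weight is $q$-restricted for the Levi subgroup, since $n\geq3$. By Steinberg's theorem, the tensor product of this factor with $\cC$ is simple. Its highest weight pairs with $\alpha_1^\vee$ to $-j-\mu_2<0$, so it has no sections.

(2) Since $F=\xi\rho$ and $\rho$ lifts, it suffices to treat $F$, which is $(f_i,g_i,u,v)=(x_i^2,y_i^2,x_0^2,x_0^2)$. Let $R$ be the homogeneous coordinate ring of $Q$. Put $z_i=x_iy_i$, $w=\sum z_i=x_0^2$, and
\[\bar R=R/(x_i^2,y_i^2)=\Lambda\oplus x_0\Lambda,\qquad\Lambda=k[x_i,y_i]/(x_i^2,y_i^2).\]
In weight zero, $w\cdot\sum c_iz_i=\sum_{i<j}(c_i+c_j)z_iz_j$. The other weight spaces of $\bar R_2$ are lines, and $w$ kills none of them since $n\geq3$. So the annihilator of $w$ in $\bar R_2$ is $kw$. Also $\sum_{i<j}z_iz_j\notin w\bar R_2$, since $c_i+c_j=1$ cannot hold for all pairs among three indices.

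Over $W$ we have $x_0^4-\sum x_i^2y_i^2=2\sum_{i<j}z_iz_j$. The last statement therefore shows that $F$ does not lift over $W_2$.

By Lemma~\ref{lem:hull}, it remains to cover the tangent space by a smooth family over $k$. Take the maps $(\ell_i^2,\ell_i'^2,\sum\ell_i\ell_i',\sum\ell_i\ell_i')$, for linear forms $\ell_i,\ell'_i$, composed with automorphisms of $Q^{2n}$. A tangent vector is given by $\dot f_i,\dot g_i,\dot u,\dot v\in R_2$ with
\[w(\dot u+\dot v)+\textstyle\sum(y_i^2\dot f_i+x_i^2\dot g_i)=0 .\]
So $\dot u+\dot v$ is a combination of $x_i^2,y_i^2,x_0^2$. Using $\Aut(Q^{2n})$, we make it zero. Varying $\ell_i,\ell'_i$, we then make $\dot u=\dot v=0$. What remains is a Koszul relation with constant coefficients, and it comes from $\mathfrak{so}_{2n}$.

(3) Suppose that $\psi=F^{b-1}\sigma$ lifts, where $b\in\{1,2\}$. Then $\phi=\rho\psi\colon\Sigma\to\PP^5$ lifts as well. By (P3), $\phi$ is a map as in Lemma~\ref{lem:der} with $q=2$, and $\cK=\ker d\phi=\ker d\psi$.

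The contact form $\theta=\sum(x_i\,dy_i-y_i\,dx_i)$ satisfies $\rho^*\theta=2\eta$ over $W$, where $\eta=x_0\,dx_0-\sum y_i\,dx_i$. If $\tilde\kappa$ lifts a section of $\cK$, then $\phi_A^*\theta(\tilde\kappa)=2\psi_A^*\eta(\tilde\kappa)=0$, since $2\fm=0$. So the homomorphism $\cK\to I\otimes\cC$ in the proof of Lemma~\ref{lem:der} lands in $I\otimes\cC'$, where $\cC'=\phi^*(\ker\theta)/\operatorname{im}d\phi$. It is enough to show that $\Hom(\cK,\cC')=0$, and this can be checked after pullback to $Q^5$.

For $i=1,2,3$, let $\fg_i$ be the simple $P^{\alpha_1}$-module whose weights are the roots with $\alpha_1$-coefficient $i$. Note that $\ker\theta=\operatorname{im}d\rho$ over $k$. The composition factors are therefore as follows:
\[
\begin{array}{c|c|c}
&\cK&\cC'\\\hline
b=1&\fg_2,\ \fg_3&\fg_3^{(1)}\\
b=2&\fg_1^{(1)},\ \fg_2,\ \fg_3&\fg_1^{(2)},\ \fg_3^{(2)}
\end{array}
\]
By Steinberg's theorem, each module $\Hom_k(\text{factor of }\cK,\text{factor of }\cC')$ is simple. The highest weights of $\fg_1,\fg_3$ pair with $\alpha_1^\vee$ to $-1,0$. Those of $\fg_1^\vee,\fg_2^\vee,\fg_3^\vee$ pair with it to $-2,-1,-3$. So none of these simple modules has sections.
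\end{proof}

\begin{prop}\label{prop:W2}
The varieties of type {\rm(R1)} and {\rm(R2)} do not lift over $W_2$.
\end{prop}

\begin{proof}
Let $o\in H^1(F^*\cT_{Q^{2n}})$ be the obstruction to lifting $F\colon Q\to Q^{2n}$ over $W_2$. For $p=2$ it is non-zero by Proposition~\ref{prop:quad}. For $p$ odd, $\cT_Q$ is a direct summand of $\cT_{Q^{2n}}|_Q$. So $o\neq0$, because the Frobenius of a quadric of dimension at least $3$ does not lift mod $p^2$ \cite{BTLM,AWZ}.

Each map in (R1) and (R2) has the form $\psi=F\psi'$. Since $dF=0$, the obstruction $o_\psi$ to lifting $\psi\colon Y\to Q^{2n}$ is $\psi'^*o$, for any lifting of $Y$. It is non-zero by (D3). For $n\ge3$ we conclude by Lemma~\ref{lem:map}.

Let $n=2$. Then $Q^4=\Gr(2,V)$ for the spin representation $V$, and $X_{2,m}=\PP(\psi^*\cS)$. Suppose that $X_{2,m}$ lifts. Then so does $\psi^*\cS$, as $H^2(\cO_Q)=0$. Consider the sequence
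\[0\to\cS^\vee\otimes\cS\to\cS^\vee\otimes V\to\cT_{Q^4}\to0 .\]
After pullback, its connecting map sends $o_\psi$, up to sign, to the obstruction to lifting $\psi^*\cS$. As $o_\psi$ is $T$-invariant, it comes from a vector of weight zero in $H^1(F^{m*}\cS^\vee)\otimes V^{(m)}$.

With $q=p^m$, the bundle $F^{m*}\cS^\vee$ has the weights $q\omega_{\alpha_2}$ and $q(\omega_{\alpha_2}-\alpha_2)$. By Kempf vanishing and (C2), all weights of its $H^1$ are strictly smaller than $q\omega_{\alpha_2}$. The weights of $V^{(m)}$, and their negatives, are the Weyl conjugates of $q\omega_{\alpha_2}$. So the weight zero space vanishes and $o_\psi=0$, a contradiction.
\end{proof}

\section{Construction of liftings}\label{s:lifts}

\begin{prop}\label{prop:lifts}
The varieties of type {\rm(L0)} and {\rm(L1)} lift over $W$. Those of type {\rm(L2)} lift over $W_2$. Those of type {\rm(R1)} and {\rm(R2)} lift over an Artinian ring in which $p\ne0$.
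\end{prop}

\begin{proof}
(L0), (L1). Flag varieties and the hyperplane section $\Sigma$ lift over $W$. Line bundles on $\PP^r$, $Q$ and $\Sigma$ lift together with their sections. So every morphism from one of these to a projective space lifts, and we pull back the flag bundle along such a lifting.

(L2). Let $V$ be the lattice of split octonions of trace zero over $W$. The adjoint variety $Y$ carries a rank two subbundle $\cS\subset V\otimes\cO_Y$ on which the product vanishes. Let $e=\operatorname{diag}(1,-1)\in V$, in Zorn's matrix notation. The form $(a,b)\mapsto\operatorname{tr}(e(ab))$ is a perfect alternating form on $V/We$. Since the norm of $e$ is a unit, $\cS$ embeds in $(V/We)\otimes\cO_Y$ as a subbundle, and it is isotropic. So $\mathcal E=\cS^\perp/\cS$ is a rank two bundle on $Y_W$.

Modulo $2$, the vector $e$ is the identity octonion, so $\mathcal E$ becomes homogeneous. Its weights are $\pm\alpha_1$, so it comes from the Frobenius twist of the standard module of $M=\mathrm{SL}_2$. Hence $\PP(\mathcal E)$ lifts the variety with $m=1$.

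Over $W_2$, the transition functions of $\mathcal E$ can be chosen with differentials divisible by $2$. Their pullbacks under a local lifting of $F^{m-1}$ do not depend on that lifting. They therefore form a cocycle, which lifts $F^{(m-1)*}\mathcal E_k$.

(R1). Put $q=p^m$ and $z_i=x_iy_i$, and write $x_0^{2q}-\sum z_i^q=p\delta$ on $Q_W$. Since $p$ is odd, $\delta\equiv\sum_jb_j^2\pmod p$ for some forms $b_j$ of degree $q$. Let
\[A=W_2[\epsilon_1,\epsilon_2,\dots]\big/\big(p\epsilon_j,\ \epsilon_j^2-p,\ \epsilon_i\epsilon_j\ (i\ne j)\big),\]
with one variable for each $b_j$. Then $p\ne0$ in $A$, and $b=\sum\epsilon_jb_j$ satisfies $b^2=p\delta$. So $(x_i^q,\,y_i^q,\,x_0^q+b,\,x_0^q-b)$ is a lifting $Q_A\to Q^{2n}_A$ of $F^m$. We pull back the flag bundle on $Q^{2n}_A$.

(R2). Each of the maps is a morphism to $\PP^{2n-1}$ followed by $\xi F$. So it suffices to lift $\xi F$. Over $W[\sqrt2]/(2\sqrt2)$ we have
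\[\Big(\sum z_i^2+\sqrt2\sum_{i<j}z_iz_j\Big)^2=\sum x_i^4y_i^4 ,\]
and this identity defines such a lifting.
\end{proof}

\begin{prop}\label{prop:gauss}
For $p$ odd, $X_{2,m}$ lifts over $W[\sqrt p\,]$.
\end{prop}

\begin{proof}
Let $q=p^m$ and let $\zeta$ be a primitive $q$-th root of unity. The other non-trivial $q$-th roots of unity, and $\zeta$ itself, have the form $\zeta^{p^ia}$ with $i<m$ and $p\nmid a$. Let $\Pi_+$, respectively $\Pi_-$, be the product of the factors $z_1+\zeta^{p^ia}z_2$ for which $a$ is a square, respectively a non-square, modulo $p$. Both have degree $(q-1)/2$ in $z_1,z_2$. Their coefficients lie in the quadratic subextension $W[\sqrt p\,]$ of $W[\zeta]$.

On $Q^3$ we have $z_1^q+z_2^q=x_0^2\,\Pi_+\Pi_-$, and both $\Pi_\pm$ reduce to $x_0^{q-1}$. Hence
\[(f_i,g_i,u,v)=(x_i^q,\ y_i^q,\ x_0\Pi_+,\ x_0\Pi_-)\]
is a morphism $Q^3\to Q^4=\Gr(2,4)$ over $W[\sqrt p\,]$ which lifts $F^m$. The pullback of $\PP(\cS)$ lifts $X_{2,m}$.
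\end{proof}

\section{Proof of the classification}\label{s:proof}

\subsection{Reduction to flag bundles}

Let $P$ be normalized and non-reduced, let $(G,p)\ne(G_2,2)$, and let $J_0=\{\alpha\}$ be an end node. Then $M$ is simple. Write the fibre of $X\to Y$ as $X_0=M'/P'$, where $M'$ is the quotient of $M$ by a member $K_M$ of its chain (P2) and $P'$ is normalized. The group $P^\alpha$ acts on $X_0$ through a surjection onto $M'_{\ad}$.

\begin{prop}\label{prop:tower}
Assume Theorem~\ref{thm:main} for groups of smaller rank. If $X$ lifts over a ring $A$ in which $p\ne0$, then $P'$ is reduced.
\end{prop}

\begin{proof}
Suppose not. Let $X_0\to Z_0$ be the canonical fibration, and put $Z=G\times^{P^\alpha}Z_0$. By (D1) we get smooth morphisms $X_A\to Z_A\to Y_A$. The fibre over an $A$-point lifting the base point is a lifting of $X_0\to Z_0$.

We use the following observation. Let $\mathcal N_0$ be an $M'_{\ad}$-equivariant bundle without sections on a projective $M'_{\ad}$-variety $V_0$. Let $\mathcal N$ be the induced bundle on $G\times^{P^\alpha}V_0$. Then
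\begin{equation}\label{eq:leray}
H^1(\mathcal N)=H^1(V_0,\mathcal N_0)^{M'} .
\end{equation}
This follows from the Leray spectral sequence and (C1), since the weights of $H^1(V_0,\mathcal N_0)$ lie in the span of the roots of $M$. By (D2) there are three cases.

\emph{Case 1: $\Aut^0(Z_0)=M'_{\ad}$.}
Then $Z_A\to Y_A$ comes from an $M'_{\ad}$-torsor. Let $\tilde X_A\to Z_A$ be the associated bundle over $Y_A$ with fibre $M'/P'_\red$. The obstructions to lifting the natural $Z$-morphism $\pi\colon\tilde X\to X$ lie in $H^1(\pi^*\cT_{X/Z})$.

The weights of $\cT_{X_0/Z_0}$ are positive multiples of positive roots of a proper Levi subgroup of $M'$. They are not dominant. Their $H^1$ has no $M'$-invariants, because $0$ is not a weight of the module in (C2). So $H^1(\pi^*\cT_{X/Z})=0$ by \eqref{eq:leray}. Thus $\pi$ lifts, and its restriction to a fibre contradicts Proposition~\ref{prop:pi}.

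\emph{Case 2: $Z_0=\Spin_{2r+1}/P^{\alpha_r}$ with $r\ge3$.}
No variety in our list with non-reduced stabilizer has this base for its canonical fibration. So $X_0$ is arithmetically rigid, a contradiction.

\emph{Case 3: $M'=\Sp_{2r}$ and $Z_0=\PP^{2r-1}$ with $r\ge2$.}
This case is excluded in the next subsection.
\end{proof}

\subsection{Connections of higher order}

We keep the assumptions of Case 3. Write $Z_0=M'/R$, where $R=U\rtimes(\mathbf G_m\times L)$ and $L=\Sp_{2r-2}$. Let $V$ be the standard module of $L$. The \emph{degree} of a weight is its $e_1$-coordinate.

Since $X_0$ lifts, it is of type (L1) or (R2). So it is the pullback of a flag bundle along $F^s$ or $\xi F^s$, with $s\ge1$. Put $q=p^s$, and let $H$ be the connected automorphism group of the fibre. Then $X_0\to Z_0$ is given by a homomorphism $\lambda=\lambda'F^s\colon R\to H$. Here $\lambda'$ kills $U$, $\mathbf G_m$ and the centre of $L$, and is an embedding on the long root groups of $L$. We have $\fh^L=0$, since $L$ is transitive on the fibre and the tangent space at its base point has no zero weight.

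Let $E_A$ be the $H$-torsor on $Z_A$ defined by $X_A$, let $E$ be its reduction, and let $E_0=E|_{Z_0}$. Let $\Delta_j$ be the $j$-th infinitesimal neighbourhood of the diagonal in $Z_A\times_{Y_A}Z_A$. A \emph{$j$-connection} is an isomorphism between the two pullbacks of $E_A$ to $\Delta_j$ which is the identity on the diagonal. The obstruction to extending a $(j-1)$-connection to a $j$-connection lies in $H^1(\ad E_A\otimes S^j\Omega_{Z_A/Y_A})$. Weights of negative degree are not dominant, so
\begin{equation}\label{eq:neg}
H^0(Z_0,\ad E_0\otimes S^i\Omega\otimes S^j\Omega)=0\qquad\text{for }i+j>0 .
\end{equation}

\emph{Step 1: $E_A$ has a $(q-1)$-connection.}
By \eqref{eq:leray}, it suffices to show that $H^1(Z_0,\ad E_0\otimes S^j\Omega)^{M'}=0$ for $0<j<q$. By \eqref{eq:neg}, this group is $H^1(R,\fh\otimes S^j\Omega)$, where $\Omega$ now denotes the cotangent space at the base point.

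The module $S^j\Omega$ is filtered by the modules $S^aV$ placed in degree $-(a+2b)$, with $a+b=j$. As this degree is non-zero, the Hochschild--Serre sequence gives
\[H^1(R,\fh\otimes S^aV)\subset\big(\Hom(U,\mathbf G_a)\otimes S^aV\otimes\fh\big)^{\mathbf G_m\times L}.\]
Now $U$ is an extension of a vector group by the root group of $-2e_1$. So $\Hom(U,\mathbf G_a)$ is an extension of a trivial $L$-module by $\bigoplus_iV^{(i)}$, with $V^{(i)}$ in degree $p^i$. We must show that $(D\otimes\fh)^L=0$ for $D=S^aV$, and for $D=V^{(i)}\otimes S^aV$ with $p^i=a+2b$. Note that $a<q$. Also $p^i\le2j<2q$, so $p^i\le q$.

Since $L_{(s)}$ acts trivially on $\fh$, we may replace $D$ by $D^{L_{(s)}}$, whose weights are divisible by $q$. We compare their $\ell^1$-norms with $q$.
\begin{itemize}
\item The weights of $S^aV$ have norm less than $q$. So $(S^aV)^{L_{(s)}}$ is a trivial module.
\item If $p^i=q$, then $D^{L_{(s)}}=V^{(s)}\otimes(S^aV)^{L_{(s)}}$.
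\item If $p^i<q$, the weights of $D$ have norm at most $2p^i\le q$.
\end{itemize}
In all cases the composition factors of $D^{L_{(s)}}$ are $k$ and $V^{(s)}$. Finally, $\fh^L=0$, and $(V^{(s)}\otimes\fh)^L=0$ because the weights of $\fh$ lie in $q$ times the root lattice.

\emph{Step 2: $E_0$ has no $q$-connection.}
A $q$-connection would be unique by \eqref{eq:neg}, hence $M'$-invariant. Let $g$ be a point of $M'$, with values in a $k$-algebra, which moves the base point within its $q$-th neighbourhood. Composing the action of $g$ with the connection gives a point $\tilde\lambda(g)$ of $H$. These satisfy $\tilde\lambda(1)=1$ and
\[\tilde\lambda(r_1gr_2)=\lambda(r_1)\tilde\lambda(g)\lambda(r_2)\qquad\text{for } r_1,r_2\in R .\]
Conjugation by $\mathbf G_m$ contracts the opposite unipotent radical $U^+$ and is trivial on $H$. So $\tilde\lambda=1$ on the $q$-th neighbourhood of $1$ in $U^+$.

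Work over $k[t]/(t^{q+1})$, and put $v=u_{e_2-e_1}(1)\in U$. The commutator formula gives
\[v\,u_{2e_1}(t)\,v^{-1}=u_{2e_1}(t)\,u_{e_1+e_2}(\pm t)\,u_{2e_2}(\pm t).\]
Applying $\tilde\lambda$, we get $1=\lambda'(u_{2e_2}(\pm t^q))$. This is false.

\emph{Step 3: $p=0$ in $A$.}
Restrict everything to the fibre over the chosen $A$-point of $Y_A$. Let $\tau$ be the $(q-1)$-connection of Step 1, and let $o\in H^1(\ad E_A\otimes S^q\Omega)$ be the obstruction to extending it. By Step 2, the reduction of $o$ is non-zero.

Put $i=q/p$, and consider $\Gamma=\Delta_i\times_{Z_{0,A}}\Delta_{q-i}$ with its map to $\Delta_q$ given by the outer projections. Let $\Gamma'\subset\Gamma$ be defined by the $q$-th power $S^i\Omega\otimes S^{q-i}\Omega$ of the ideal of the diagonal. Then $\Gamma'$ maps to $\Delta_{q-1}$. By \eqref{eq:neg}, the pullback of $\tau$ to $\Gamma'$ equals the composite of the restrictions of $\tau$ to the two factors. This composite is defined on all of $\Gamma$. Hence $o$ is killed by the comultiplication $S^q\Omega\to S^i\Omega\otimes S^{q-i}\Omega$. Composing with multiplication gives $\binom qi o=0$, that is, $p\,o=0$.

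Since $p\neq0$ and $p\fm=0$, multiplication by $p$ is an injection $k\to A$. By \eqref{eq:neg} it induces an injection on $H^1(\ad E_A\otimes S^q\Omega\otimes_A-)$. So the reduction of $o$ vanishes. This contradiction completes the proof of Proposition~\ref{prop:tower}. \qed

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Propositions~\ref{prop:lifts} and~\ref{prop:W2}. For (3), we argue by induction on the rank. Suppose that $X$ lifts over a ring in which $p\ne0$ and is not of type (L0).

First let $(G,p)=(G_2,2)$. If $P\subset P^{\alpha_2}$, then $P$ is determined by its intersection with the Levi subgroup, and $X$ is of type (L2). Otherwise, by (P3), $P$ is the intersection of $G_{(m)}P^{\alpha_2}$ with $P^{\alpha_1}$, $R_1$ or $R_2$, where $m\ge1$. So $X$ is the pullback of $G/B\to Q^5$ along $F^m$, $\xi F^{m-1}$ or $F^{m-1}\sigma$. Lemma~\ref{lem:map} and Proposition~\ref{prop:quad} exclude $F$, $\xi$, $\sigma$ and $F\sigma$. What remains is of type (R2).

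In all other cases, Corollary~\ref{cor:generic} shows that $J_0=\{\alpha\}$ is an end node of a diagram of type $A$, $B$, $C$ or $G_2$. By Proposition~\ref{prop:tower}, $P'$ is reduced. Choose $K$ in the chain (P2) of $G$ with $K\cap M=K_M$; then $K\neq1$. Comparing height functions, we see that $X$ is the pullback of a flag bundle along $Y\to G/KP^\alpha$. If $M$ is simply laced, we take for $K$ a Frobenius kernel, except that for $Y=Q^3$ and $p=2$ we take $K=N_{(m)}$. There are four possibilities.
\begin{itemize}
\item The target $G/KP^\alpha$ is a projective space. Then $X$ is of type (L1).
\item The target is $Q^3$ and $p$ is odd. Then $X=X_{2,m}$.
\item The pair $(G,\alpha)$ is as in Proposition~\ref{prop:grass}. This is impossible.
\item The target is $Q^{2n-1}$ with $n\ge3$, and $p\ge5$ if $G=G_2$. By Lemma~\ref{lem:map} and Proposition~\ref{prop:quad}, $X$ is of type (R1) if $p$ is odd, and of type (R2) if $p=2$.\qedhere
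\end{itemize}
\end{proof}

\begin{remark}
For semisimple $G$, the variety $G/P$ is a product of varieties as above \cite[Lemma~1.2]{Mac2}. By (D1), it lifts over $A$ if and only if each factor does. Suppose that $p\ne0=p^2$ in $A_1$ and in $A_2$. Then $W_2$ is a direct summand of both as a module, so $p\neq0$ in $A_1\otimes_WA_2$. Hence $G/P$ is arithmetically rigid if and only if one of its factors is.
\end{remark}

\begin{thebibliography}{BTLM}

\bibitem[AWZ]{AWZ} P.~Achinger, J.~Witaszek, M.~Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021), 2601--2648.

\bibitem[And]{And} H.~H.~Andersen, \emph{The first cohomology group of a line bundle on $G/B$}, Invent. Math. \textbf{51} (1979).

\bibitem[Bha]{Bha} B.~Bhatt, \emph{Non-liftability of vector bundles to Witt vectors}, note, 2018.

\bibitem[BTLM]{BTLM} A.~Buch, J.~F.~Thomsen, N.~Lauritzen, V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997), 355--366.

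\bibitem[DFL]{DFL} C.~De~Clercq, M.~Florence, G.~Lucchini~Arteche, \emph{Lifting vector bundles to Witt vector bundles}, arXiv:1807.04859.

\bibitem[DI]{DI} P.~Deligne, L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem[HL]{HL} W.~Haboush, N.~Lauritzen, \emph{Varieties of unseparated flags}, Contemp. Math. \textbf{153} (1993).

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kn]{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987).

\bibitem[LR]{LR} N.~Lauritzen, A.~P.~Rao, \emph{Elementary counterexamples to Kodaira vanishing in prime characteristic}, Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997), 21--25.

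\bibitem[LS]{LS} C.~Liedtke, M.~Satriano, \emph{On the birational nature of lifting}, Adv. Math. \textbf{254} (2014), 118--137.

\bibitem[Mac1]{Mac1} M.~Maccan, \emph{Projective homogeneous varieties of Picard rank one in small characteristic}, arXiv:2303.12391.

\bibitem[Mac2]{Mac2} M.~Maccan, \emph{Parabolic subgroups in characteristics two and three}, arXiv:2312.00415.

\bibitem[Mac3]{Mac3} M.~Maccan, \emph{Automorphism group of flag varieties with non-reduced stabilizer}, arXiv:2507.04549.

\bibitem[MR]{MR} V.~B.~Mehta, A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem[Sot]{Sot} N.~Sotto, \emph{Equivariant deformation theory and deformations of homogeneous varieties}, arXiv:2610.25590.

\bibitem[Tot]{Tot} B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, arXiv:1710.04364.

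\bibitem[Wen]{Wen} C.~Wenzel, \emph{Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field}, Trans. Amer. Math. Soc. \textbf{337} (1993).

\bibitem[Zd]{Zd} M.~Zdanowicz, \emph{Arithmetically rigid schemes via deformation theory of equivariant vector bundles}, arXiv:1810.10885.

\end{thebibliography}

\end{document}
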